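\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Singularities of LMCF via the Heat Equation]{Finite-Time Singularities of Lagrangian Mean Curvature Flow via the Euclidean Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stolarski and Su constructed almost calibrated, cohomogeneity-one Lagrangian mean curvature flows in $\C^n$ whose curvature blows up like $(T-t)^{-K/2}$, using modulation and spectral analysis on a shrinking neck. We give a short, self-contained proof of their theorem. The area between the profile curve and the limiting cone, viewed as a radial function on $\R^n$, solves the Euclidean heat equation up to a cubic error that involves no curvature. Duhamel's formula, the maximum principle and Brouwer's theorem then suffice.

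The proof applies to all $n\ge3$ and $K\ge2$, which removes the restriction $K\le4$ in dimension three. It also shows that the mean curvature stays bounded, including when $K=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The programme of Thomas--Yau \cite{TY02} and Joyce \cite{Joyce15} seeks special Lagrangian submanifolds as limits of Lagrangian mean curvature flow. Its basic singularity is the neck pinch, in which a special Lagrangian neck shrinks onto its asymptotic cone. Neves \cite{Neves07} found equivariant flows that become singular in finite time, and Wood \cite{Wood24} and Madnick--Wood \cite{MW} identified the blow-up limits of almost calibrated cohomogeneity-one flows. Neck pinches without symmetry are studied in \cite{LSS22,Sz26,CQZ26}, among other places.

The first examples with a known finite-time blow-up rate are due to Stolarski and Su \cite{SS26II}. Their proof is long, and it rests on a spectral theory developed in a separate paper \cite{SS26I}. We reprove their theorem from textbook parabolic theory.

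Let $G\le SU(n)$ be compact and connected. As in \cite[Subsection 2.2]{SS26II}, fix a special Lagrangian cone $\cC$ of phase $0$ whose link $\Sigma$ is an $(n-1)$-dimensional $G$-orbit. The associated neck $\overline L$ is asymptotic to two distinct cones $\cC_0$ and $\cC_1=e^{i\pi/n}\cC_0$ (see Remark \ref{rem:G}). We write $f_a$ for the profile function of $a\overline L$; these objects are recalled in Subsection \ref{sec:cohom}. For $G=SO(n)$, the cones are planes and $\overline L$ is a Lawlor neck.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $K\ge2$ be integers and let $\epsilon\in(0,1)$. There are $C=C(n,K)>1$ and $T_0=T_0(n,K,\epsilon)>0$ such that, for every $T\in(0,T_0]$, there is a smooth, non-compact, properly embedded, exact, almost calibrated, $G$-invariant Lagrangian mean curvature flow $(L_K(t))_{t\in[0,T)}$ in $\C^n$ with the following properties.
\begin{enumerate}
\item The flow becomes singular at the origin at time $T$.
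\item The second fundamental form satisfies
\[
0<\liminf_{t\nearrow T}\,(T-t)^{K/2}\sup_{L_K(t)}|\mathbf A|\le\limsup_{t\nearrow T}\,(T-t)^{K/2}\sup_{L_K(t)}|\mathbf A|<\infty .
\]
\item The flow has a profile function $h_K(x,t)=f_{\tilde a(t)}(x)+\partial_x\tilde u(x,t)$, where $\tilde a$ is smooth, $\frac12(T-t)^{K/2}\le\tilde a(t)\le2(T-t)^{K/2}$, and on $\R\times[0,T)$
\begin{equation}\label{eq:sharp}
|\partial_x\tilde u|\le C|x|\min\{T,\;T-t+x^2\}^{K-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:SS}
|\partial_x\tilde u|\le\frac{C\tilde a^2(T-t)^{-\epsilon/2}}{(\tilde a^2+x^2)^{(1-\epsilon)/2}}+|x|\min\big\{C|x|^{(2-\epsilon)(K-1)},\epsilon\big\}.
\end{equation}
\item The tangent flow at $(\mathbf 0,T)$ is unique. It is the static flow of $\cC_0\cup\cC_1$ with multiplicity one.
\item $(T-t)^{-K/2}L_K(t)\to\overline L$ in $C^\infty_{loc}(\C^n)$ as $t\nearrow T$.
\item The Lagrangian angle of $L_K(t)$ has oscillation at most $CT^{K-1}$ for every $t\in[0,T)$.
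\item The mean curvature is uniformly bounded on $[0,T)$.
\end{enumerate}
\end{theorem}

Items (1)--(6), with $\epsilon=1/(200(n+K))$ and $T$ small, contain \cite[Theorem 1.1]{SS26II}. That theorem requires $K\le4$ when $n=3$. For the flows constructed there, item (7) is proved in \cite{SS26III} when $K\ge3$. In dimension two, by contrast, the mean curvature blows up at nondegenerate neck pinches \cite{LO26}.

\begin{remark}\label{rem:G}
The condition $\cC_0\ne\cC_1$ is implicit in \cite{SS26II}, where the tangent flow is a transverse pair of cones of multiplicity one. It is not automatic: it fails for $SO(3)\times U(1)$ acting on $\C^3\oplus\C$ by $(z,z')\mapsto(e^{i\phi}Az,e^{-3i\phi}z')$. We use it only for embeddedness and for the multiplicity in (4). If $\cC_0=\cC_1$, the theorem holds with ``immersed'' in place of ``embedded'', and the tangent flow is $\cC_0$ counted twice.
\end{remark}

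\subsection{Comparison with the Modulation Approach}

In \cite{SS26II} the flow is linearized at the moving neck. This calls for eigenfunctions and a spectral gap that are uniform in the neck size, and for modulation equations. The error is quadratic in second derivatives of the potential. It is controlled through energy estimates, weighted Schauder estimates in three regions, and a blow-up argument with Liouville theorems.

We linearize only at the cone, and treat the whole neck as a source term for the heat equation on $\R^n$. For a suitable unknown, this source is bounded in terms of the neck size and the supremum of the Lagrangian angle. Both can in turn be recovered from the unknown, so the estimates close without any bound on curvature. None of the tools just listed is needed.

\subsection{Sources of the Ideas}

The statement, and the insight that the rates come from the Laguerre modes on the cone, belong to \cite{SS26I,SS26II}. As there, and as in Vel\'azquez \cite{Vel94}, finitely many parameters in the initial data are selected by a topological argument. We use the Lyapunov--Perron device of truncating the error, rather than an exit map.

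Coordinates in which invariant special Lagrangians become straight lines are familiar; see \cite[Section 6]{TY02} and \cite{LO24}. The evolution of an enclosed area, and the caloric combination of the Lagrangian angle with the primitive of the Liouville form, both appear in Neves \cite{Neves07}. Subtracting a Taylor polynomial from the fundamental solution goes back to Bers \cite{Bers55}; see \cite{Han98} for the parabolic case. Our contribution is to combine these through the error bound in Lemma \ref{lem:psi} and the angle estimate in Proposition \ref{prop:apriori}.

\subsection{Outline of the Proof}

We work on the time interval $[-1,0)$ with a small amplitude $\delta$, and rescale at the end. Let $a(t)$ be the neck size, $\theta$ the normalized Lagrangian angle, and $\psi(r,t)$ the area between the profile curve and the cone out to distance about $r$. Then
\[
\psi_t=\theta,\qquad |\psi_t-\Delta_{\R^n}\psi|\lesssim\min\{1,a/r\}^3+\sup_{[0,r]}|\theta|^3,
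\]
and $\psi\approx c_na^2$ just outside the neck. We choose a radial solution $\Psi_*$ of the heat equation with $\Psi_*(0,t)\approx c_n|t|^K$, and aim for $\psi\approx\delta\Psi_*$. This gives $a^2\approx\delta|t|^K$.

Suppose that the source has the size this picture predicts. Its effect on $\psi$ is then a caloric polynomial of degree at most $2K$ plus a negligible remainder, and Brouwer's theorem provides initial data that cancel the polynomial. The resulting bound for $\psi$ bounds the primitive $\beta$ of the Liouville form. The maximum principle for $\beta-2(t-t_0)\theta$ then bounds $\theta$ everywhere, including on the neck. This improves the assumed bound on the source, and a continuity argument finishes the proof.

Section \ref{sec:prelim} sets up coordinates. Section \ref{sec:area} treats $\psi$ and $\theta$, and Section \ref{sec:heat} treats the heat equation. Section \ref{sec:fixed} contains the fixed point argument and the proof of Theorem \ref{thm:main}.

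\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $n\ge3$ and $K\ge2$, and put $\gamma=1/K$. Thus $0<\gamma<1\le n-2$. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with $C=C(n,K)$, and $A\sim B$ if $A\lesssim B\lesssim A$. Any other dependence is shown by a subscript.

\subsection{Cohomogeneity-One Lagrangians}\label{sec:cohom}

A \emph{profile function} is a smooth even function $h:\R\to\R$ with $a:=h(0)>0$. It defines the curve $\zeta(x)=x+ih(x)$ and the $G$-invariant proper immersion
\[
\R\times\Sigma\to\C^n,\qquad(x,\sigma)\mapsto\zeta(x)\sigma .
\]
Since $\Sigma$ is Legendrian, the immersion is Lagrangian, with induced metric $(1+h_x^2)\,dx^2+|\zeta|^2g_\Sigma$. It is exact, because the Liouville form pulls back to a constant multiple of $(h-xh_x)\,dx$. Differentiating the immersion twice gives
\begin{equation}\label{eq:A}
(1+h_x^2)^{-3/2}|h_{xx}|\le|\mathbf A|\lesssim_\Sigma|h_{xx}|+|\zeta|^{-1}.
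\end{equation}
The Lagrangian angle is $\arg(\zeta^{n-1}\zeta_x)=(n-1)\frac\pi2+\theta$, where
\[
\theta=\arg\zeta_x+(n-1)\arg(-i\zeta)
\]
and both arguments are continuous and vanish at $x=0$. As $\mathbf H=J\nabla\theta$, Lagrangian mean curvature flow takes the well-known form (see \cite{MW})
\begin{equation}\label{eq:flow}
h_t=\theta_x=\frac{h_{xx}}{1+h_x^2}+(n-1)\frac{xh_x-h}{x^2+h^2}.
\end{equation}

The component of $\{\re(-i\zeta)^n=a^n\}$ through $ia$ is the graph of a profile function $f_a(x)=af_1(x/a)$ with $\theta\equiv0$. The corresponding special Lagrangian is $a\overline L$. As $a\to0$, $f_a$ converges uniformly to $\cot(\frac\pi{2n})|x|$, whose two rays generate $\cC_0$ and $\cC_1$.

\subsection{Straightening the Necks}

Call $h$ \emph{admissible} if $\sup|\theta|<\pi/(8n)$. Set
\[
w=X+iY=i(-i\zeta)^n,\qquad r=|X|^{1/n}\le|\zeta| .
\]

\begin{lemma}\label{lem:straight}
The map $\zeta\mapsto w$ takes the graphs of admissible profile functions bijectively to the graphs of smooth even functions $Y(X)$ with $Y(0)>0$ and $\sup|\arctan Y_X|<\pi/(8n)$. We have $Y(0)=a^n$ and $\theta=\arctan Y_X$, and $f_a$ corresponds to $Y\equiv a^n$. Moreover, with $\Theta(r):=\sup_{|X|\le r^n}|Y_X|$,
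\begin{equation}\label{eq:compare}
|h_x|\lesssim1,\qquad h\sim|\zeta|\sim a+|x|\sim a+r,\qquad|h-f_a|\lesssim|x|\,\Theta(r).
\end{equation}
The Lagrangian defined by an admissible profile function is embedded.
\end{lemma}

\begin{proof}
The derivative $w_x=n(-i\zeta)^{n-1}\zeta_x$ has argument $\theta$, and $|w|\to\infty$ as $|x|\to\infty$. So the image is an entire even graph of slope $\tan\theta$. Any graph $Y$ as in the statement lies in the sector $|\arg(-iw)|<\frac\pi2+\frac\pi{8n}$. For the curve $\zeta=i(-iw)^{1/n}$, defined with the principal root, this gives
\begin{equation}\label{eq:sector}
|\arg(-i\zeta)|<\frac\pi{2n}+\frac\pi{8n^2},\qquad
|\arg\zeta_x|=|\theta-(n-1)\arg(-i\zeta)|\le\frac\pi2-\frac\pi{4n}.
\end{equation}
This proves the bijection, as well as $|h_x|\lesssim1$ and $h\sim|\zeta|$. Since $|Y-a^n|\le|X|\Theta\le|X|/2$, we have $|w|\sim a^n+|X|$, that is, $|\zeta|\sim a+r$. Finally $|\zeta|\sim a+|x|$, because $|\zeta|\gtrsim a$ and $|h_x|\lesssim1$.

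The function $P(y)=\re(y-ix)^n$ satisfies $P(h(x))=Y$ and $P(f_a(x))=a^n$. Between these two points, $P'(y)=n\re(y-ix)^{n-1}\gtrsim(a+|x|)^{n-1}$ by \eqref{eq:sector}. Also $|X|=|\im(h-ix)^n|\le n|x||\zeta|^{n-1}$. The last bound in \eqref{eq:compare} now follows from $|Y-a^n|\le|X|\Theta$.

Suppose that $\zeta(x)\sigma=\zeta(x')\sigma'$. Then $\zeta(x')=e^{i\phi}\zeta(x)$ with $|\phi|<2\pi/n$, and the $G$-orbits $e^{i\phi}\Sigma$ and $\Sigma$ meet, so they coincide. Comparing the phases of their cones gives $n\phi\in\pi\mathbb Z$. As $\cC_0\neq\cC_1$, this forces $\phi=0$, and hence $(x,\sigma)=(x',\sigma')$.
\end{proof}

Equation \eqref{eq:flow} says that the normal velocity of the curve is the arclength derivative of $\theta$. The map $\zeta\mapsto w$ is conformal and multiplies lengths by $n|\zeta|^{n-1}$. So for admissible solutions \eqref{eq:flow} becomes
\begin{equation}\label{eq:Y}
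Y_t=B\,\theta_X,\qquad B:=n^2(X^2+Y^2)^{1-1/n}.
\end{equation}

\subsection{Standard Parabolic Theory}

As an equation for $h-f_{a_0}$, \eqref{eq:flow} is quasilinear and uniformly parabolic, with smooth bounded coefficients, wherever $|h_x|+|\zeta|^{-1}$ is bounded. The following facts are therefore standard; see \cite[Chapters IV--VI]{LSU} and \cite[Chapter 8]{Lun}.

\begin{proposition}\label{prop:standard}
Let $a_0>0$, and let $h_0$ be a profile function with $h_0-f_{a_0}\in C_c^\infty(\R)$.
\begin{enumerate}
\item[(i)] There is a unique maximal smooth solution of \eqref{eq:flow} by profile functions, defined on some interval $[-1,t^*)$, with $h(\cdot,-1)=h_0$ and $h-f_{a_0}\in C([-1,t^*);C^2_b(\R))$. If $t^*<\infty$, then $|h_x|+|\zeta|^{-1}$ is unbounded.
\item[(ii)] Let $t_1<t^*$. All such initial data that are close enough to $h_0$ in $C^3_b$ have solutions on $[-1,t_1]$, and these depend continuously on the data in $C([-1,t_1];C_b^2)$.
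\item[(iii)] If $|h_x|+\rho|\zeta|^{-1}\le A$ on $Q_\rho=[x_0-\rho,x_0+\rho]\times[t_0-\rho^2,t_0]$, then $|\partial_x^kh|\lesssim_{k,A}\rho^{1-k}$ on $Q_{\rho/2}$ for all $k\ge1$.
\end{enumerate}
\end{proposition}

Part (iii) is the scaled interior estimate for the divergence form equation satisfied by $h_x$. Apart from its role in the continuation criterion in (i), it is needed only in Subsection \ref{sec:proof}, after the flow has been constructed.

\section{The Area Potential and the Lagrangian Angle}\label{sec:area}

In this section $h$ is an admissible solution of \eqref{eq:flow}. By evenness we consider only $X=r^n\ge0$.

\subsection{The Area Potential}

Let $g(s)=\int_0^s(1+y^2)^{1/n-1}\,dy$. Since $n\ge3$,
\begin{equation}\label{eq:g}
\begin{gathered}
|g(s)|\lesssim\min\{1,|s|\},\qquad 0\le1-g'(s)\le\min\{1,s^2\},\\
|g(s)-sg'(s)|\lesssim\min\{1,|s|\}^3 .
\end{gathered}
\end{equation}
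The area form of the $\zeta$-plane is $n^{-2}|w|^{2/n-2}\,dX\,dY$, and the cone is $\{Y=0\}$. So the signed area between the curve and the cone over $[0,X]$ is
\begin{equation}\label{eq:psi}
\psi=\int_0^X\!\!\int_0^{Y(\xi,t)}\frac{dy\,d\xi}{n^2(\xi^2+y^2)^{1-1/n}}
=\frac1n\int_0^r\rho\;g\Big(\frac{Y(\rho^n,t)}{\rho^n}\Big)\,d\rho .
\end{equation}
We regard $\psi(r,t)$ as a radial function on $\R^n$, and $\Delta$ denotes the Euclidean Laplacian.

For the neck $Y\equiv a^n$ we write $\psi_a(r)$. It increases to $c_na^2$, where $c_n=\frac1n\int_0^\infty\rho\,g(\rho^{-n})\,d\rho\in(0,\infty)$. By \eqref{eq:g},
\begin{equation}\label{eq:neck}
0\le c_na^2-\psi_a(r)\lesssim a^2\min\{1,a/r\}^{n-2}\le a^2(a/r)^\gamma .
\end{equation}

\begin{lemma}\label{lem:psi}
We have $\psi_t=\theta$. The function $E:=\psi_t-\Delta\psi$ is bounded, and
\begin{align}
|E|&\lesssim\min\{1,a/r\}^3+\Theta^3,\label{eq:E}\\
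|\psi|+r|\psi_r|&\lesssim a^2+r^2\Theta,\label{eq:crude}\\
|\psi-c_na^2|&\lesssim a^2(a/r)^\gamma+r^2\Theta .\label{eq:read}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Y} and $\theta(0,t)=0$, we have $\psi_t=\int_0^XY_t/B=\theta$. Put $s=Y/X$. Then $\psi_r=\frac rng(s)$, so
\[
\Delta\psi=\partial_X\big(Xg(s)\big)=g(s)-sg'(s)+g'(s)Y_X .
\]
There is no mass at the origin, because $\psi_r=O(r)$. Hence
\[
E=(\arctan Y_X-Y_X)+(1-g'(s))Y_X-(g(s)-sg'(s)).
\]
Since $|s-(a/r)^n|\le\Theta$, the bounds \eqref{eq:g} give \eqref{eq:E}. Since $g$ is $1$-Lipschitz, we also get $|\partial_r(\psi-\psi_a)|\le r\Theta/n$. Together with \eqref{eq:neck} and $r\,\partial_r\psi_a\lesssim r^2\min\{1,(a/r)^n\}\le a^2$, this gives \eqref{eq:crude} and \eqref{eq:read}.
\end{proof}

\subsection{The Maximum Principle}

Define
\[
\beta=2\psi-r\psi_r,\qquad \cL u=u_t-\frac{(Bu_X)_X}{1+Y_X^2}.
\]
Geometrically, $\beta$ is a primitive of a multiple of the Liouville form, and $\cL$ is the heat operator of the flow on invariant functions.

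\begin{lemma}\label{lem:mp}
Fix a time $t_0$ and $c>0$. Let $u=\theta$ or $u=\beta-2(t-t_0)\theta$, and let
\[
U=|\zeta|^2+(2n+4K)(t-t_0)+c .
\]
If $A_0,A_1\ge0$ and $|u|\le A_0+A_1U^K$ at time $t_0$, then the same holds at all later times.
\end{lemma}

\begin{proof}
From \eqref{eq:Y}, $\theta_t=Y_{tX}/(1+Y_X^2)$, so $\cL\theta=0$. From $\psi_t=\theta$ and \eqref{eq:psi},
\[
\beta_t=2\theta-nX\theta_X,\qquad B\beta_X=n(Y-XY_X),
\]
so $\cL\beta=2\theta$. Thus $\cL u=0$ in both cases. Similarly, $|\zeta|^2=(X^2+Y^2)^{1/n}$ satisfies
\[
\partial_t|\zeta|^2=2nY\theta_X,\qquad B\,\partial_X|\zeta|^2=2n(X+YY_X).
\]
Hence $\cL U=4K$, and $BU_X^2/(1+Y_X^2)\le4|\zeta|^2\le4U$ by Cauchy--Schwarz. It follows that
\[
\cL(U^K)\ge KU^{K-1}\big(4K-4(K-1)\big)>0 .
\]
The function $u$ vanishes at $X=0$, and it is $O(1+|\zeta|^2)$ on bounded time intervals. For $\kappa>0$, the strict supersolutions $A_0+(A_1+\kappa)U^K\pm u$ are therefore positive at time $t_0$, at $X=0$, and for large $X$. They cannot have a first zero. Now let $\kappa\to0$.
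\end{proof}

In particular, $\sup|\theta|$ is non-increasing while the solution is admissible. For the solutions in Proposition \ref{prop:standard} it is also continuous in $t$, so admissibility is preserved. By \eqref{eq:compare} and Proposition \ref{prop:standard}(i), an admissible solution then satisfies
\begin{equation}\label{eq:cont}
t^*<\infty\quad\Longrightarrow\quad\inf_{t<t^*}a(t)=0 .
\end{equation}

\section{Estimates for the Euclidean Heat Equation}\label{sec:heat}

For $z=(y,t)\in\R^n\times\R$ put
\[
r=|y|,\qquad d=d(z)=(r^2+|t|)^{1/2},\qquad\omega=d^{2K+1}r^{-\gamma}\ge d^{2K+1-\gamma}.
\]
Degrees are parabolic, so $t$ has degree two. Let $\cP$ be the space of radial caloric polynomials of degree at most $2K$, with any norm. For a smooth radial caloric function $\Phi$, let $\cT\Phi\in\cP$ be its Taylor polynomial of degree $2K$ at $z=0$.

An element $\sum q_j(t)r^{2j}$ of $\cP$ satisfies $q_j'=2(j+1)(2j+n)q_{j+1}$. It is therefore determined by its restriction $q_0$ to $r=0$, and $\dim\cP\le K+1$.

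\subsection{Expansion of the Duhamel Integral}

\begin{lemma}\label{lem:heat}
Let $E$ on $\R^n\times(-1,0)$ and $v_0$ on $\R^n$ be radial and measurable, with $|E|\le r^{-2}\omega$ and $|v_0|\le\omega(\cdot,-1)$. Let $v$ be the solution of $v_t-\Delta v=E$, $v(\cdot,-1)=v_0$ given by Duhamel's formula. Then there is $q=q[v_0,E]\in\cP$ such that
\[
\|q\|\lesssim1,\qquad|v-q|\lesssim\omega\quad\text{on }\R^n\times(-1,0).
\]
The polynomial $q$ is linear in $(v_0,E)$, and it is continuous under pointwise convergence of data satisfying the stated bounds.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the heat kernel, extended by zero to $t\le0$. It is smooth away from $z=0$, and by homogeneity $|\partial_y^\alpha\partial_t^j\Gamma|\lesssim_{\alpha,j}d^{-n-|\alpha|-2j}$. Write $v(z)=\int\Gamma(z-z')\,d\nu(z')$, where $\nu$ is the sum of $E\,dy\,dt$ and the measure $v_0\,dy$ on $\{t=-1\}$. Since $2+\gamma<n$,
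\begin{equation}\label{eq:mass}
|\nu|(\{d\le\ell\})\lesssim\ell^{\,n+2K+1-\gamma}\qquad\text{for all }\ell>0 .
\end{equation}
Let $\Gamma_K(z,z')$ be the Taylor polynomial of degree $2K$ of $z\mapsto\Gamma(z-z')$ at $z=0$, and define
\[
q(z)=\int\Gamma_K(z,z')\,d\nu(z').
\]
The integrals that give the coefficients converge absolutely and are $O(1)$. Near $z'=0$ this follows from \eqref{eq:mass} and $\gamma<1$. At infinity it follows from Gaussian decay, because $|t'|\le1$. So $q\in\cP$ and $\|q\|\lesssim1$, and continuity follows by dominated convergence.

Write $d=d(z)$ and $d'=d(z')$. If $d'\ge2d$, Taylor's theorem for $s\mapsto\Gamma(sy-y',s^2t-t')$ on $[0,1]$ gives
\[
|\Gamma(z-z')-\Gamma_K(z,z')|\lesssim d^{2K+1}(d')^{-n-2K-1}.
\]
If $d'<2d$, then $|\Gamma_K(z,z')|\lesssim d^{2K}(d')^{-n-2K}$. We sum over dyadic shells $d'\sim\ell$ using \eqref{eq:mass}. These two terms contribute at most a constant times
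\[
d^{2K+1}\sum_{\ell\ge d}\ell^{-\gamma}+d^{2K}\sum_{\ell\le2d}\ell^{1-\gamma}\lesssim d^{2K+1-\gamma}\le\omega .
\]
The remaining term is $\int_{d'<2d}\Gamma(z-z')\,d|\nu|(z')$. It is at most $(2d)^{2K+1}$ times the Duhamel solution with source $r^{-2-\gamma}$ and initial data $r^{-\gamma}$. That solution is $O(r^{-\gamma})$, because $r^{-\gamma}$ is itself the Duhamel solution with the same initial data and source $\gamma(n-2-\gamma)r^{-2-\gamma}$.
\end{proof}

\subsection{The Model Solutions}

For a polynomial $p(\xi)=\sum_jp_j\xi^j$, define
\[
\Psi_p(y,t)=\sum_jp_j\,e^{-jt}\frac1{|S^{n-1}|}\int_{S^{n-1}}\cos\big(\sqrt j\;y\cdot\sigma\big)\,d\sigma .
\]
This function is radial and caloric, all its derivatives are bounded on $\R^n\times[-1,0]$, and $\Psi_p(0,t)=p(e^{-t})$.

Let $\Psi_*=\Psi_p$ with $p(\xi)=c_n(\xi-1)^K$. Its Taylor terms of degree less than $2K$ vanish on the axis $r=0$, so they vanish identically. Hence, on $\R^n\times[-1,0]$,
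\begin{equation}\label{eq:model}
\begin{gathered}
\Psi_*(0,t)=c_n(e^{|t|}-1)^K,\qquad|\Psi_*|\lesssim d^{2K},\\
|\Psi_*(r,t)-\Psi_*(0,t)|\lesssim r^2d^{2K-2}.
\end{gathered}
\end{equation}

The parameters will lie in the $(K+1)$-dimensional space
\[
V=\{\Psi_p:\deg p\le K+1,\ p(e)=0\},
\]
with any norm. Every $\Phi\in V$ has $\Phi(0,-1)=0$. If $\Psi_p\in V$ and $\cT\Psi_p=0$, then $p$ also has a zero of order $K+1$ at $1$, so $p=0$. Thus $\cT:V\to\cP$ is an isomorphism. By Taylor's theorem for $d\le1$, and boundedness of $\Phi$ for $d\ge1$,
\begin{equation}\label{eq:taylor}
|\Phi-\cT\Phi|\lesssim\|\Phi\|\min\{d^{2K+1},d^{2K}\}\le\|\Phi\|\,\omega\qquad\text{for }\Phi\in V.
\end{equation}

\section{The Fixed Point Argument}\label{sec:fixed}

Throughout, $\delta>0$ is small in terms of $n$ and $K$, and implicit constants do not depend on $\delta$. For $t\in[-1,0)$, define the target neck size $a_*$ and the weight $W$ by
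\[
a_*(t)^2=\delta(e^{|t|}-1)^K\sim\delta|t|^K,\qquad
W=\Big(\frac{\delta d^{2K}}{r^2}\Big)^{1+\gamma/2}=\delta^{1+\gamma/2}r^{-2}\omega .
\]
Note that $\delta\Psi_*(0,t)=c_na_*(t)^2$.

\subsection{The Initial Data}

Let $a_0=a_*(-1)\sim\delta^{1/2}$. Fix $\chi\in C_c^\infty((0,\infty);[0,1])$ with $\chi=1$ on $[\delta^{1/2},\delta^{-1}]$ and $|r\chi'|\lesssim1$. For $\Phi$ in the closed unit ball $\mathbb B$ of $V$, put $\Psi=\Psi_*+\Phi$ and
\[
Y(X,-1)=a_0^n+\delta\,n\,\chi(r)\,r^{n-1}\Psi_r(r,-1).
\]
Since $|\Psi_r|\lesssim\min\{r,1\}$, we have $|Y_X|=\delta|\chi\Delta\Psi+\chi'\Psi_r|\lesssim\delta$. By Lemma \ref{lem:straight}, this defines an admissible profile function. It depends smoothly on $\Phi$ and equals $f_{a_0}$ outside a fixed compact set. Consider the solution given by Proposition \ref{prop:standard}, up to time $t_\Phi:=\min\{t^*,0\}$. By Lemma \ref{lem:mp}, it satisfies
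\begin{equation}\label{eq:global}
|\theta|+\Theta\lesssim\delta .
\end{equation}

\begin{lemma}\label{lem:initial}
The function $v_0=\psi(\cdot,-1)-\delta\Psi(\cdot,-1)$ satisfies $|v_0|\lesssim r^2W(\cdot,-1)$.
\end{lemma}

\begin{proof}
At $t=-1$ we have $\psi_r=\frac rng(s_0+s_1)$, where $s_0=(a_0/r)^n$ and $s_1=\delta n\chi\Psi_r/r=O(\delta)$. By \eqref{eq:g},
\[
|g(s_0+s_1)-g(s_0)-s_1|\lesssim\delta\min\{1,s_0\}+\delta^2 .
\]
Therefore
\[
|\partial_r(\psi-\psi_{a_0}-\delta\Psi)|\lesssim\delta r\min\{1,s_0\}+\delta^2r+\delta(1-\chi)\min\{r,1\}.
\]
The integral of the right side over $[0,r]$ is $O(\delta^2(1+r^2))$. At $r=0$ we have $\psi-\psi_{a_0}-\delta\Psi=-c_na_0^2$. So \eqref{eq:neck} gives $|v_0|\lesssim\delta^{1+\gamma/2}r^{-\gamma}+\delta^2(1+r^2)\lesssim r^2W(r,-1)$.
\end{proof}

\begin{lemma}\label{lem:source}
There is $M=M(n,K)$ with the following property. For every $A>0$ and all $\delta$ small in terms of $n$, $K$ and $A$, if $a\le ea_*$ and $\Theta\le A\delta d^{2K-2}$ at some time, then $|E|\le\frac12MW$ at that time.
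\end{lemma}

\begin{proof}
We estimate the two terms in \eqref{eq:E}. First, $\min\{1,a/r\}^3\le(a/r)^{2+\gamma}\lesssim W$. Second, by \eqref{eq:global} and $r\le d$,
\[
\Theta^3\lesssim\delta^{2-\gamma/2}(A\delta d^{2K-2})^{1+\gamma/2}\le\delta^{2-\gamma/2}A^{1+\gamma/2}\,W\le W
\]
once $\delta$ is small.
\end{proof}

\subsection{The Topological Argument}

For $t\in[-1,t_\Phi)$, define the non-decreasing function
\[
N_\Phi(t)=\sup_{-1\le t'\le t}\max\Big\{\sup_{r>0}\frac{|E(r,t')|}{MW(r,t')},\ \Big|\log\frac{a(t')}{a_*(t')}\Big|\Big\}.
\]
The function $E$ is uniformly bounded. On compact time intervals, $W\to\infty$ uniformly as $r\to0$ and as $r\to\infty$. So Proposition \ref{prop:standard}(ii) shows that $N_\Phi(t)$ is continuous in $(\Phi,t)$. We also have:
\begin{itemize}
\item $N_\Phi(-1)\le\frac12$, by Lemma \ref{lem:source} and \eqref{eq:global}, since $d\ge1$ at $t=-1$;
\item if $t_\Phi<0$, then $N_\Phi(t)\to\infty$ as $t\nearrow t_\Phi$, by \eqref{eq:cont}.
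\end{itemize}

\begin{proposition}\label{prop:brouwer}
There is $\Phi\in\mathbb B$ such that
\begin{equation}\label{eq:close}
|\psi-\delta\Psi_*|\lesssim r^2W\qquad\text{at every time }t\text{ with }N_\Phi(t)\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Define the truncated source
\[
\widetilde E=\min\{1,(2-N_\Phi(t))_+\}\,E\quad\text{for }t<t_\Phi,\qquad\widetilde E=0\quad\text{for }t_\Phi\le t<0 .
\]
Then $|\widetilde E|\le2MW$ on $\R^n\times(-1,0)$. For each $(r,t)$ with $r>0$, the value $\widetilde E(r,t)$ is continuous in $\Phi$. If $t<t_\Phi$, this follows from Proposition \ref{prop:standard}(ii). If $t\ge t_\Phi$, then $N_\Phi(t')>2$ for some $t'<t_\Phi$. The same holds for nearby parameters, so their truncated sources vanish after time $t'$.

By Lemmas \ref{lem:heat} and \ref{lem:initial}, the map
\[
\mathbb B\to V,\qquad\Phi\mapsto-\delta^{-1}\cT^{-1}q[v_0,\widetilde E]
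\]
is continuous, and its values have norm $O(\delta^{\gamma/2})$. For small $\delta$ it maps $\mathbb B$ into itself, so by Brouwer's theorem it has a fixed point $\Phi$. This point satisfies $\|\Phi\|\lesssim\delta^{\gamma/2}$ and $\delta\cT\Phi+q=0$, where $q=q[v_0,\widetilde E]$.

Let $v$ be the Duhamel solution with data $(v_0,\widetilde E)$. While $N_\Phi\le1$ we have $\widetilde E=E$. As $\psi$ grows at most quadratically, uniqueness for the heat equation gives $\psi=\delta\Psi+v$ at those times. Thus
\[
\psi-\delta\Psi_*=\delta(\Phi-\cT\Phi)+(v-q),
\]
and both terms are $O(\delta^{1+\gamma/2}\omega)=O(r^2W)$, by \eqref{eq:taylor} and Lemma \ref{lem:heat}.
\end{proof}

\subsection{Removing the Truncation}

\begin{proposition}\label{prop:apriori}
The solution with the parameter $\Phi$ of Proposition \ref{prop:brouwer} exists on $[-1,0)$ and satisfies
\begin{equation}\label{eq:final}
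|\theta|+\Theta\lesssim\delta\min\{1,d\}^{2K-2},\qquad\Big|\frac a{a_*}-1\Big|\lesssim\big(\delta|t|^{K-1}\big)^{\gamma/4}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $N_\Phi(t_1)\le1$. On $[-1,t_1]$ we then have $a\sim a_*$, $|E|\le MW$, and \eqref{eq:close}. Steps 1--3 prove \eqref{eq:final} on this interval, with constants independent of $t_1$.

\smallskip\noindent\textit{Step 1: $|\beta|\lesssim\delta d^{2K}$.}
If $r\le d^K$ or $d\ge\frac12$, then $r^2\lesssim d^{2K}$, and the claim follows from \eqref{eq:crude} and \eqref{eq:global}.

Otherwise $r^2W\le\delta d^{2K}$. Take $y\in\R^n$ with $|y|=r$. The cylinder $Q=B_{r/2}(y)\times[t-r^2/4,t]$ lies in $\R^n\times[-1,t_1]$, and $r$ and $d$ vary on it by bounded factors. By \eqref{eq:model} and \eqref{eq:close}, we have $|\psi|+r^2|E|\lesssim\delta d^{2K}$ on $Q$. The interior gradient estimate for the heat equation gives
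\[
r|\psi_r(r,t)|\lesssim\sup_Q|\psi|+r^2\sup_Q|E|\lesssim\delta d^{2K},
\]
and the claim follows.

\smallskip\noindent\textit{Step 2: the angle.}
Fix a point $(r,t)$ and let $d=d(r,t)$. If $d\ge\frac12$, the bound for $\theta$ is \eqref{eq:global}. Otherwise put $t_0=t-d^2\ge-\frac12$, and apply Lemma \ref{lem:mp} with $c=d^2$ to the function $u(\cdot,t')=\beta-2(t'-t_0)\theta$.

At time $t_0$ we have $u=\beta$, and Step 1 gives $|u|\lesssim\delta(|\zeta|^2+2d^2)^K\lesssim\delta U^K$ everywhere. So $|u|\lesssim\delta U^K$ at time $t$ as well. At the chosen point, $|\zeta|\lesssim a+r\lesssim d$, and hence $U\lesssim d^2$. Therefore
\[
2d^2|\theta|\le|\beta|+|u|\lesssim\delta d^{2K}.
\]
The bound for $\Theta$ follows, since $d$ increases with $r$.

\smallskip\noindent\textit{Step 3: the neck size.}
Put $\eta=\delta|t|^{K-1}$, so that $a^2\sim a_*^2\sim\eta|t|$. Choose the radius $r$ with $r^2=\eta^{1/2}|t|$, which lies between the neck scale and the parabolic scale. At this radius,
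\[
d^2\sim|t|,\qquad\Theta\lesssim\eta,\qquad(a/r)^2\sim\delta d^{2K}/r^2\sim\eta^{1/2}.
\]
By \eqref{eq:read}, \eqref{eq:close} and \eqref{eq:model},
\begin{align*}
c_n|a^2-a_*^2|&\le|c_na^2-\psi|+|\psi-\delta\Psi_*|+\delta|\Psi_*(r,t)-\Psi_*(0,t)|\\
&\lesssim\eta|t|\,\big(\eta^{\gamma/4}+\eta^{1/2}\big)\lesssim a_*^2\,\eta^{\gamma/4}.
\end{align*}
This completes the proof of \eqref{eq:final} on $[-1,t_1]$.

\smallskip\noindent\textit{Step 4: continuity.}
For small $\delta$, \eqref{eq:final} and Lemma \ref{lem:source} give $N_\Phi(t_1)\le\frac12$. So the continuous function $N_\Phi$ starts in $[0,\frac12]$ and takes no value in $(\frac12,1]$. It is therefore at most $\frac12$ on $[-1,t_\Phi)$. Hence $t_\Phi=0$, and \eqref{eq:final} holds on $[-1,0)$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a small $T>0$, put $\ell=(2KT)^{1/2}$ and $\delta=\ell^{2K-2}$. Let $L(t)$ be the flow of Proposition \ref{prop:apriori}. It is smooth, non-compact, properly embedded, exact, almost calibrated and $G$-invariant, by Section \ref{sec:prelim} and \eqref{eq:global}.

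We first record derivative bounds. For $t\in[-\frac12,0)$ and $x\in\R$, let $\rho=\frac12\min\{1,a(t)+|x|\}$, and consider the cylinder $Q_\rho$ based at $(x,t)$. Since $a\sim a_*$ and $a_*$ is decreasing, \eqref{eq:compare} gives $|\zeta|\gtrsim\rho$ on $Q_\rho$. By Proposition \ref{prop:standard}(iii) and \eqref{eq:A},
\begin{equation}\label{eq:deriv}
|\partial_x^kh|\lesssim_k\rho^{1-k}\quad(k\ge1),\qquad|\mathbf A|\lesssim_\Sigma\rho^{-1}\lesssim a^{-1}.
\end{equation}
By \eqref{eq:flow}, the angle solves $\theta_t=(1+h_x^2)^{-1}\theta_{xx}+(n-1)x|\zeta|^{-2}\theta_x$. The coefficients have scale-invariant bounds on $Q_{\rho/2}$. Also $d^2\lesssim|t|+x^2$ everywhere, because $r\lesssim a+|x|$ and $a^2\lesssim|t|$. The interior gradient estimate and \eqref{eq:final} now give
\begin{equation}\label{eq:H}
|\mathbf H|\le|\theta_x|\lesssim\delta\rho^{-1}(|t|+\rho^2)^{K-1}\lesssim\delta^{1/2}|t|^{K/2-1}+\delta .
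\end{equation}

Now define
\[
L_K(t)=\ell\,L\big((t-T)/\ell^2\big),\qquad t\in[0,T).
\]
Let $h_K$ be its profile function, and put $\tilde a(t)=h_K(0,t)$ and $\tilde u=\int_0^x(h_K-f_{\tilde a})$. Item (6) follows from \eqref{eq:global}, and item (7) from \eqref{eq:H}, since $K\ge2$.

\smallskip\noindent\textit{Item (3).}
With $\tau=(T-t)/\ell^2\in(0,\frac1{2K}]$, we have
\[
\frac{\tilde a(t)}{(T-t)^{K/2}}=\Big(\frac{e^\tau-1}\tau\Big)^{K/2}\frac{a(-\tau)}{a_*(-\tau)} .
\]
The first factor lies in $[1,e^{1/4}]$. By \eqref{eq:final}, the product therefore lies in $[\frac12,2]$ for small $T$, and it tends to $1$ as $t\nearrow T$. Before rescaling, \eqref{eq:compare} and \eqref{eq:final} give
\[
|h-f_a|\lesssim\delta|x|\min\{1,|t|+x^2\}^{K-1}.
\]
This rescales to \eqref{eq:sharp}.

To deduce \eqref{eq:SS}, suppose first that $x^2\le T-t$. Then $R^2:=\tilde a^2+x^2\le5(T-t)$, and
\[
|\partial_x\tilde u|\lesssim R\,(T-t)^{K-1}\lesssim\frac{\tilde a^2R}{T-t}\lesssim\frac{\tilde a^2(T-t)^{-\epsilon/2}}{R^{1-\epsilon}} .
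\]
If instead $x^2\ge T-t$, then $|\partial_x\tilde u|/|x|\lesssim\min\{T,x^2\}^{K-1}$. The right side is at most $|x|^{(2-\epsilon)(K-1)}$, and it is also at most $T^{K-1}$. So \eqref{eq:SS} holds once $T_0$ is small in terms of $n$, $K$ and $\epsilon$.

\smallskip\noindent\textit{Items (1), (2) and (5).}
By \eqref{eq:sharp} and $\tilde a(t)(T-t)^{-K/2}\to1$, the profile functions of $(T-t)^{-K/2}L_K(t)$ converge locally uniformly to $f_1$. By \eqref{eq:deriv} they converge in $C^\infty_{loc}(\R)$. As $|\zeta|\ge|x|$, this proves (5).

The upper bound in (2) follows from \eqref{eq:deriv}. Since $f_1''(0)=n-1$, the lower bound in \eqref{eq:A} gives $|\mathbf A|\gtrsim(T-t)^{-K/2}$ on the orbit $x=0$ for $t$ near $T$. This orbit shrinks to the origin, which proves (1) and (2).

\smallskip\noindent\textit{Item (4).}
Let $t<0$ and $\lambda\to\infty$. The flow $\lambda L_K(T+t/\lambda^2)$ has neck size $O(\lambda^{1-K}|t|^{K/2})$, which tends to zero. By \eqref{eq:sharp}, its profile function converges locally uniformly to $\cot(\frac\pi{2n})|x|$. By \eqref{eq:deriv}, the convergence is smooth away from $x=0$. Since $|h_x|\lesssim1$, the volume in $B_R(\mathbf 0)$ is $\lesssim_\Sigma R^n$ for every $R$, so no mass concentrates at the origin. Thus every sequence of parabolic rescalings converges to the static flow of $\cC_0\cup\cC_1$ with multiplicity one.
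\end{proof}

\end{document}
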